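\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\foh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
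\newcommand{\End}{\operatorname{End}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\bCorr}{\overline{\operatorname{Corr}}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}

\title{On the Chow theory of homological projective duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that homological projective duality induces an isomorphism of rational Chow motives, with a single Tate twist and up to constant summands, if one of the two dual morphisms is small birational or both are semismall. This compares the Chow groups of dual linear sections and dual intersections dimension by dimension, without transversality assumptions. When an embedded variety has a dual which does not dominate the dual projective space, we show that the two behave like orthogonal projective bundles over a common motive. As an application, we obtain the equality of Hodge numbers, and cases of Orlov's conjecture on motives, for the resulting pairs in every dimension.
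\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a complex vector space of dimension $N\ge2$, and let $P$ and $P^\vee$ be the spaces of lines in $V$ and $V^\vee$. Let $f\colon X\to P$ be a morphism from a smooth connected projective variety, and let $\shH\subset X\times P^\vee$ be its universal hyperplane section. A smooth projective variety $g\colon Y\to P^\vee$ which is homologically projective dual (HP dual) to $X$ in the sense of Kuznetsov \cite{KuzHPD} fits into a semiorthogonal decomposition
$$D(\shH)=\big\langle D(Y),\ \shA_1\boxtimes D(P^\vee),\ \ldots,\ \shA_s\boxtimes D(P^\vee)\big\rangle,\qquad \shA_i\subset D(X).$$
This is one of the main sources of derived equivalences between non-birational varieties.

The simplest dual pairs are mutually orthogonal projective bundles. The Chow groups of their linear sections are compared by Jiang's projectivization formula \cite{Jiang}. Jiang asked whether other cases of HP duality have a Chow-theoretic counterpart, the difficulty being that a derived category does not remember the grading of the Chow groups. We show that the grading can be recovered under a condition on the dimensions of the fibers of $f$ and $g$.

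\begin{theoremstar}[See Theorem \ref{thm:main}]
Let $X$ and $Y$ be as above, with $\dim\shH-\dim Y=2t$. Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] one of $f$ and $g$ is small and birational onto its image, for example an embedding;
\item[(B)] both $f$ and $g$ are semismall.
\end{enumerate}
Then the middle component of the Mukai vector of the duality kernel extends to an isomorphism of relative Chow motives over $P^\vee$
$$\foh_{P^\vee}(Y)(t)\oplus A_{P^\vee}\ \simeq\ \foh_{P^\vee}(\shH)\oplus B_{P^\vee},$$
where $A$ and $B$ are direct summands of sums of Tate twists of $\foh(X)$.
\end{theoremstar}

The parity assumption holds unless both motives are constant. The theorem is proved over any open subset of $P^\vee$, so it also applies to a noncommutative dual over the locus where that dual is commutative.

Equality of Hodge numbers for dual sections requires control of $A$ and $B$. Our second result provides it when $g$ is not dominant.

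\begin{theoremstar}[See Theorem \ref{thm:base}]
Suppose that $X\subsetneq P$ is embedded, and that $Y$ is nonempty and does not dominate $P^\vee$. Let $X_\xi$ be a general hyperplane section. Then there is a Chow motive $R$ such that
$$\foh(X)\simeq R\oplus\foh(X_\xi)(1)\simeq R(t)\oplus\foh(X_\xi).$$
In the Grothendieck ring of Chow motives with $1-\LL$ inverted,
$$[X]=[R]\cdot[\PP^{t}]\quad\text{and}\quad [Y]=[R]\cdot[\PP^{N-t-2}].$$
\end{theoremstar}

The first theorem rests on the fact that, when $f$ is semismall, $\shH$ has no self-correspondences of negative degree modulo those factoring through $X\times P^\vee$. The second uses the ring structures: multiplication by a cycle on $Y$ must act as multiplication by a cycle on $X$. This forces the kernel of the hyperplane class on $X$ to be a principal ideal.

Ungraded motivic consequences of HP duality were studied by Bernardara--Tabuada \cite{BT}, who also recovered graded information for intersections of quadrics. Laterveer obtained graded isomorphisms for particular families, such as the Pfaffian--Grassmannian pairs \cite{Lat2} and intersections of two Grassmannians \cite{Lat1}, by Voisin's method of spreading cycles \cite{Voi}. Our Proposition \ref{prop:square} is a variant of Voisin's computation on the fiber square of a universal family. Working modulo constant objects comes from the theory of the Radon transform \cite{Bry}. Recovering a grading from a bound on supports goes back to Orlov \cite{Orl}. For an arbitrary derived equivalence, the middle component of the Mukai vector need not be invertible, even after twisting by line bundles \cite{MTY}.

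These results do not settle Orlov's conjecture \cite{Orl} that derived equivalent varieties have isomorphic rational Chow motives, and they say nothing about integral coefficients. Removing both (A) and (B) would imply the derived invariance of Hodge numbers in general; see Remark \ref{rmk:sharp}.

\subsection*{Applications}
\begin{enumerate}[leftmargin=*]
\item {\em Linear sections, \S\ref{sec:linear}.} Assume (A) or (B), and let $X$ have a full exceptional collection. For every subspace $L\subset V^\vee$ of dimension $r\ge1$ and every $k$, the dual sections $X_L$ and $Y_L$, which may be singular, satisfy
$$\CH_k(X_L)_{\rm hom}\simeq\CH_{k+r-1-t}(Y_L)_{\rm hom}.$$
\item {\em Pl\"ucker formula, \S\ref{sec:plucker}.} For two such dual pairs, without the assumption on exceptional collections, the motives of $X_1\times_PX_2$ and $Y_1\times_{P^\vee}Y_2$ agree up to a Tate twist and summands coming from $X_1\times X_2$. This parallels \cite{JLX,KP}.
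\item {\em Orlov's conjecture, \S\ref{sec:orlov}.} In the situation of the second theorem, smooth dual sections or intersections of equal expected dimension have isomorphic rational Hodge structures. Their Chow motives are isomorphic if the ambient motives are finite-dimensional. Finite-dimensionality of the sections themselves is not needed.
\end{enumerate}

\subsection*{Convention}
Schemes are separated and of finite type over $\CC$. Chow groups and motives have rational coefficients, and $D(T)$ is the bounded derived category of coherent sheaves. We use the categories $\DM(U)$ and the six operations of \cite{CD}. The Lefschetz motive is $\LL$, and $M(m)$ always means $M\otimes\LL^m$.

For $q\colon T\to U$ put $\foh_U(T)=q_!\one_T$, and omit $U$ if it is a point. Then $\Hom(\foh(T)(m),\LL^k)=\CH_{k-m}(T)$. The pullback to $U$ of a motive $A$ over $\CC$ is denoted by $A_U$ and called {\em constant}. We write $p_m$ for $\one\oplus\LL\oplus\cdots\oplus\LL^{m-1}$ and for its class, and $\PP(L)$ for the space of lines in $L$. Finally, $\shM(X)$ is the category of direct summands of finite sums of the motives $\foh(X)(m)$, $m\in\ZZ$.

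\section{Preliminaries}

\subsection{Relative correspondences}
Let $U$ be a smooth quasi-projective variety. A {\em $U$-variety} is a smooth scheme of pure dimension with a projective morphism to $U$. For two $U$-varieties put
$$\Corr^k(T,T')=\CH_{(\dim T+\dim T'-k)/2}(T\times_UT'),\qquad \Corr=\bigoplus_{k\in\ZZ}\Corr^k,$$
where a Chow group with non-integral index is zero. The sum is finite. Composition is defined by refined intersection over the middle factor \cite{CH}, and it adds degrees. Transposition preserves degrees and reverses compositions. By \cite{Jin}, there are identifications compatible with composition
\begin{equation}\label{eqn:hom}
\Hom_{\DM(U)}(\foh_U(T)(m),\foh_U(T'))=\CH_{\dim T'-m}(T\times_UT').
\end{equation}
If $\dim T'-\dim T=2t$, a correspondence of degree $0$ is thus a morphism $\foh_U(T)(t)\to\foh_U(T')$.

\subsection{Fourier--Mukai kernels}
A {\em $U$-kernel} is an object $\sE\in D(T\times T')$ whose support lies in $T\times_UT'$. Let $\ch(\sE)\in\CH(T\times_UT')$ be its localized Chern character, and define its Mukai vector by
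$$v(\sE)=\sqrt{\td(T)\td(T')}\cap\ch(\sE)=\sum_kv_k(\sE),\qquad v_k(\sE)\in\Corr^k(T,T').$$

\begin{lemma}\label{lem:GRR}
The Mukai vector is additive on exact triangles, $v(\sO_\Delta)=1$, and $v(\sF\circ\sE)=v(\sF)\circ v(\sE)$.
\end{lemma}
\begin{proof}
The class $\td(T)\td(T')\cap\ch(\sE)$ is the image of $\sum(-1)^i[H^i(\sE)]$ under the Riemann--Roch transformation $\tau$ of $T\times_UT'$. This gives the first two assertions. Localized Chern characters are multiplicative and commute with pullback, and $\tau$ commutes with proper pushforward \cite[\S\S18.1--18.3]{Ful}. For the last assertion, apply these facts to $p_{12}^*\sE\otimes p_{23}^*\sF$ and the proper map $T\times_UT'\times_UT''\to T\times_UT''$.
\end{proof}

The support of a $U$-kernel is proper over both factors. Hence the right adjoint of $\Phi_\sE\colon D(T)\to D(T')$ is given by the $U$-kernel $\sE^!=\sE^\vee\otimes\omega_T[\dim T]$. The unit and counit are induced by morphisms of kernels, because kernels are equivalent to continuous dg functors \cite[Theorem 8.9]{Toen}. A kernel inducing the zero functor is zero, as one sees by evaluating on skyscraper sheaves.

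\subsection{Semismall maps}
We call $q\colon T\to U$ {\em semismall} if $\dim T\times_UT\le\dim T$. We call it {\em small birational} if $T$ is connected and the complement of the diagonal in $T\times_UT$ has dimension less than $\dim T$. Neither condition requires $q$ to be dominant.

\begin{lemma}\label{lem:semismall}
Let $T$ be a semismall $U$-variety. Then $\Corr^k(T,T)=0$ for $k<0$. The algebra $\Corr^0(T,T)$ is finite-dimensional and semisimple, and its two-sided ideals are stable under transposition. It equals $\QQ$ in the small birational case.
\end{lemma}
\begin{proof}
The first and last assertions follow from the definitions. For the others, recall from \cite[\S\S8.6, 8.9]{CG} and \cite{dCM} that
$$\Corr^0(T,T)=H^{\rm BM}_{2\dim T}(T\times_UT)=\End(Rq_*\QQ[\dim T]),$$
with transposition corresponding to Verdier duality. The perverse sheaf $Rq_*\QQ[\dim T]$ is a direct sum of intersection complexes of irreducible $\QQ$-local systems with finite monodromy. Such local systems are self-dual, so transposition fixes the projector onto each isotypic component.
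\end{proof}

\subsection{Cancellation}

\begin{lemma}\label{lem:cancel}
Let $M,M'\in\DM(\CC)$, and let $A,B$ be finite-dimensional Chow motives with $M\oplus B\simeq M'\oplus A$. If $A$ and $B$ are numerically isomorphic, then $M\simeq M'$. This applies in particular if $M$ and $M'$ are numerically isomorphic Chow motives.
\end{lemma}
\begin{proof}
The last sentence follows from the semisimplicity of numerical motives \cite{Jan}. Numerically trivial endomorphisms of a finite-dimensional motive are nilpotent \cite{Kim,AK}. Therefore $A\simeq B$, and $A$ is a finite sum of motives with local endomorphism rings. We may assume that $A=B$ and that $\End(A)$ is local.

Write the isomorphism as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and its inverse with primes, so that $cb'+dd'=1$. If $d$ is not a unit, then $cb'+d$ is a unit. After composing with $\left(\begin{smallmatrix}1&b'\\0&1\end{smallmatrix}\right)$ if necessary, we may thus assume that $d$ is a unit. Then $a-bd^{-1}c$ is an isomorphism.
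\end{proof}

\section{Cayley's trick and universal hyperplanes}

\subsection{Cayley's trick}
We need a relative form of Cayley's trick \cite[\S3.1]{Jiang} which can be pulled back along arbitrary morphisms.

\begin{lemma}\label{lem:cayley}
Let $S$ be a smooth variety and $Z\subsetneq S$ a smooth closed subvariety. Let $I\subset S\times\PP^m$ be a smooth closed subvariety of dimension $\dim S+a-1$. Suppose that $q\colon I\to S$ is a linear $\PP^{a-1}$-subbundle over $S\setminus Z$ and a linear $\PP^a$-subbundle over $Z$. Then
$$\foh_S(I)\simeq(p_a)_S\oplus\foh_S(Z)(a).$$
\end{lemma}
\begin{proof}
The powers $\eta^i$, $0\le i<a$, of the hyperplane class define a morphism $(p_a)_S\to\foh_S(I)$. The operators $q_*(\eta^{a-1-j}\cdot-)$ define a morphism in the opposite direction. The composite has entries $q_*(\eta^{a-1+i-j})\in\CH^{i-j}(S)$, so it is unitriangular. Hence $\foh_S(I)=(p_a)_S\oplus K$. By proper base change and the projective bundle formula, $K$ vanishes on $S\setminus Z$ and restricts to $\one_Z(a)$ on $Z$. Localization gives $K\simeq\foh_S(Z)(a)$.
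\end{proof}

\subsection{Correspondences on the universal hyperplane}
From now on $U\subset P^\vee$ is a nonempty open subset and $n=\dim X$. Let $\zeta$ and $\eta$ be the hyperplane classes of $P$ and $P^\vee$. We write
$$\alpha\colon\shH=\{(x,\xi)\mid \xi(f(x))=0\}\hookrightarrow X\times U.$$
The variety $\shH$ is open in a $\PP^{N-2}$-bundle over $X$.

A correspondence between $U$-varieties is {\em ambient} if it is a sum of correspondences factoring through $X\times U$. The ambient correspondences form a homogeneous two-sided ideal which is stable under transposition. We denote the quotient category by $\bCorr$.

\begin{proposition}\label{prop:square}
\begin{enumerate}[leftmargin=*]
\item If $f$ is semismall, then $\bCorr{}^k(\shH,\shH)=0$ for $k<0$.
\item If $f$ is small birational, then $\bCorr{}^0(\shH,\shH)$ is spanned by the identity.
\item Let $f$ be an embedding and $T$ a smooth projective variety. Every element of $\Corr(\shH,\shH\times T)$ is the sum of a correspondence factoring through $X\times U$ and of multiplication by a class in $\CH(\shH\times T)$.
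\end{enumerate}
\end{proposition}
\begin{proof}
Put $F=\shH\times_U\shH$ and $W=X\times_PX$. Let $F_W\subset F$ be the preimage of $W\subset X\times X$, and let $F^\circ$ be its complement. Then $F^\circ$ is open in a $\PP^{N-3}$-bundle over $(X\times X)\setminus W$. It is regularly embedded of codimension two in $((X\times X)\setminus W)\times U$. By the projective bundle formula and localization, the composite
$$\CH(X\times X\times U\times T)\xrightarrow{(\alpha\times\alpha)^!}\CH(F\times T)\longrightarrow\CH(F^\circ\times T)$$
is surjective. Thus $\CH(F\times T)$ is generated by the classes $(\alpha\times\alpha)^!\gamma=(\alpha\times1_T)^*\circ\gamma\circ\alpha_*$, which factor through $X\times U$, and by classes supported on $F_W\times T$.

The scheme $F_W$ is open in a $\PP^{N-2}$-bundle over $W$, and the part over the diagonal of $X$ is the diagonal of $\shH$. Taking $T$ to be a point and counting dimensions gives (1) and (2). If $f$ is an embedding, then $F_W$ is the diagonal, which gives (3).
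\end{proof}

\begin{proposition}\label{prop:lift}
\begin{enumerate}[leftmargin=*]
\item If $C\in\shM(X)$, every direct summand of $C_U$ is isomorphic to $B_U$ for some $B\in\shM(X)$.
\item Let $\dim T'-\dim T=2t$, and let $\Gamma\in\Corr^0(T,T')$ be invertible in $\bCorr$. Then $\Gamma$ is a component of an isomorphism $\foh_U(T)(t)\oplus A_U\simeq\foh_U(T')\oplus B_U$ with $A,B\in\shM(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The group $\CH(X\times X\times U)$ is generated by $\CH(X\times X)$ and the powers of $\eta$, and $\eta$ is central and nilpotent. Restriction to a point of $U$ is therefore a split surjection $\End(C_U)\to\End(C)$ with nilpotent kernel. Every idempotent is congruent to a constant one modulo this kernel, and hence conjugate to it.

(2) Put $M=\foh_U(T)(t)$ and $M'=\foh_U(T')$, and let $\Gamma'$ be a degree zero lift of the inverse. By \eqref{eqn:hom}, we have $1-\Gamma\Gamma'=uw$ for some $w\colon M'\to A_U$ and $u\colon A_U\to M'$ with $A\in\shM(X)$. So $(\Gamma,u)\colon M\oplus A_U\to M'$ has the section $(\Gamma',w)$. Its kernel is the image of the idempotent
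$$\begin{pmatrix}1-\Gamma'\Gamma&-\Gamma'u\\-w\Gamma&1-wu\end{pmatrix}.$$
Every entry factors through $C_U$ for some $C\in\shM(X)$. The kernel is thus a summand of such a motive, and (1) applies.
\end{proof}

\section{Main results}

\begin{definition}\label{def:dual}
A $U$-variety $g\colon Y\to U$ is {\em dual to $X$ over $U$} if there are a $U$-kernel $\sE\in D(Y\times\shH)$ and admissible subcategories $\shA_1,\ldots,\shA_s\subset D(X)$ such that $\Phi_\sE$ is fully faithful, $\alpha^*$ is fully faithful on each $\shA_i\boxtimes D(U)$, and
\begin{equation}\label{eqn:sod}
D(\shH)=\big\langle\Phi_\sE D(Y),\ \alpha^*(\shA_1\boxtimes D(U)),\ \ldots,\ \alpha^*(\shA_s\boxtimes D(U))\big\rangle.
\end{equation}
\end{definition}

An HP dual variety in the sense of \cite[Definition 6.1]{KuzHPD} is dual to $X$ over $P^\vee$. The twists by $\sO_X(i)$ appearing there are absorbed into the $\shA_i$.

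\begin{theorem}\label{thm:main}
Let $Y$ be dual to $X$ over $U$. Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] one of $f$ and $g$ is small birational;
\item[(B)] both $f$ and $g$ are semismall.
\end{enumerate}
Then $\Gamma=v_0(\sE)$ and $\Gamma'=v_0(\sE^!)$ are mutually inverse in $\bCorr$. If $\dim\shH-\dim Y=2t$ is even, then $\Gamma$ is a component of an isomorphism
\begin{equation}\label{eqn:main}
\foh_U(Y)(t)\oplus A_U\xrightarrow{\sim}\foh_U(\shH)\oplus B_U,\qquad A,B\in\shM(X).
\end{equation}
If $\dim\shH-\dim Y$ is odd, then $\foh_U(Y)$ and $\foh_U(\shH)$ are constant.
\end{theorem}

Pulling back along a morphism $Z\to U$ and pushing forward with compact supports gives the following.

\begin{corollary}\label{cor:basechange}
In the even case, for every morphism of schemes $Z\to U$,
$$\foh(Y\times_UZ)(t)\oplus (A\otimes\foh(Z))\simeq\foh(\shH\times_UZ)\oplus (B\otimes\foh(Z)).$$
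\end{corollary}

\subsection{Recovering the grading}
We begin with the ungraded statement, which needs neither (A) nor (B).

\begin{lemma}\label{lem:ungraded}
The correspondences $v(\sE)$ and $v(\sE^!)$ are mutually inverse in $\bCorr$.
\end{lemma}
\begin{proof}
By full faithfulness, the unit $\sO_\Delta\to\sE^!\circ\sE$ is an isomorphism. Hence $v(\sE^!)v(\sE)=1$.

Let $\pi_i$ be the right adjoint of the inclusion $\shA_i\boxtimes D(U)\subset D(X\times U)$, followed by that inclusion. By \cite[Theorems 5.6 and 7.1]{KuzBC}, it is given by a kernel $e_i\boxtimes\sO_{\Delta_U}$ with $e_i\in D(X\times X)$. Put $\sR_0=\sE\circ\sE^!$, and for $i\ge1$ let $\sR_i$ be the $U$-kernel of $\alpha^*\pi_i\alpha_*$. The cone of the counit $\sR_i\to\sO_\Delta$ induces the left mutation through the $i$-th component of \eqref{eqn:sod}. Applying these mutations in the order $i=s,\ldots,0$ kills every object, so the composite kernel is zero. By Lemma \ref{lem:GRR},
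$$(1-v(\sR_0))(1-v(\sR_1))\cdots(1-v(\sR_s))=0.$$
For $i\ge1$ the correspondence $v(\sR_i)$ is ambient. Therefore $v(\sE)v(\sE^!)=1$ in $\bCorr$.
\end{proof}

\begin{lemma}\label{lem:grading}
Let $a\in\bCorr(T,T')$ and $b\in\bCorr(T',T)$ be mutually inverse. Assume that $\bCorr{}^{<0}(T,T)=0$, and that $S=\bCorr{}^0(T,T)$ is a finite-dimensional semisimple algebra whose two-sided ideals are stable under transposition. Assume also that
$$\text{\rm(a)}\quad\dim S\le1,\qquad\text{or}\qquad\text{\rm(b)}\quad\bCorr{}^{<0}(T',T')=0.$$
Then the components $a_0$ and $b_0$ of degree zero are mutually inverse.
\end{lemma}
\begin{proof}
The ring $E=\bCorr(T,T)$ has the nilpotent ideal $E^{>0}$, with quotient $S$. For $k\in\ZZ$ consider the two-sided ideal
$$J_k=\bCorr{}^{-k}(T',T)\circ\bCorr{}^{k}(T,T')\subset S.$$
Transposition exchanges $J_k$ and $J_{-k}$, so these ideals are equal. We claim that $J_k=0$ for $k>0$. In the argument below, $x,x'\colon T\to T'$ have degrees $-k,k$ and $y,y'\colon T'\to T$ have degrees $k,-k$, so that $yx\in J_{-k}$ and $y'x'\in J_k$.

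In case (a), suppose that $J_k\ne0$. Then $S=\QQ$, and we can choose these elements with $yx=y'x'=1$. The ungraded ring $\bCorr(T',T')$ is isomorphic to the local ring $E$. Its nonzero idempotents $xy$ and $x'y'$ therefore equal $1$. Thus $y'x$ is invertible. But it lies in $E^{-2k}=0$, a contradiction.

In case (b), semisimplicity gives $J_k=J_k^2=J_{-k}J_k$. This ideal is spanned by the products $y(xy')x'$, and $xy'\in\bCorr{}^{-2k}(T',T')=0$. The claim follows.

The degree zero part of $ba=1$ now reads $b_0a_0=1$. In $E$ this gives $(b_0a)(ba_0)=1$. A one-sided inverse in $E$ is two-sided, since $E$ is finite-dimensional modulo a nilpotent ideal. Hence $ba_0b_0a=1$, that is, $a_0b_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:grading} to the inverse pair of Lemma \ref{lem:ungraded}. If $f$ is small birational, take $T=\shH$ and use (a) with Proposition \ref{prop:square}. If $g$ is small birational, take $T=Y$ and use (a) with Lemma \ref{lem:semismall}. Under (B), take $T=Y$ and use (b). Here the properties in Lemma \ref{lem:semismall} pass to the quotient, and Proposition \ref{prop:square}(1) gives the vanishing for $T'=\shH$.

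Thus $\Gamma$ and $\Gamma'$ are mutually inverse in $\bCorr$. In the even case, Proposition \ref{prop:lift}(2) gives \eqref{eqn:main}. In the odd case $\Gamma=0$, so the identities of $Y$ and $\shH$ are ambient, and Proposition \ref{prop:lift}(1) applies.
\end{proof}

\subsection{The common base}
Let $K$ be the Grothendieck ring of the additive category of Chow motives, with $1-\LL$ inverted.

\begin{theorem}\label{thm:base}
Let $X\subsetneq P$ be embedded, and let $Y\neq\emptyset$ be dual to $X$ over $P^\vee$. Assume that $g$ is not dominant. Then $\dim\shH-\dim Y=2t$ for an integer $t\ge0$. Let $i\colon X_\xi\hookrightarrow X$ be a general hyperplane section.
\begin{enumerate}[leftmargin=*]
\item The morphism $i^*\colon\foh(X)\to\foh(X_\xi)$ is split surjective, and $i_*\colon\foh(X_\xi)(1)\to\foh(X)$ is split injective. Denote the kernel of $i^*$ by $J$ and the cokernel of $i_*$ by $R$.
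\item Multiplication by a class $u\in\CH^t(X)$ induces an isomorphism $R(t)\simeq J$.
\item With $A$ and $B$ as in \eqref{eqn:main}, the following hold in $K$:
$$[X]=[R]\,p_{t+1},\qquad [Y]=[R]\,p_{N-t-1},\qquad [A]-[B]=[X_\xi]=[R]\,p_t.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The motive $\foh_{P^\vee}(Y)$ is nonzero and has zero general fiber, so it is not constant. We are therefore in the even case of Theorem \ref{thm:main}. Choose $\xi\notin g(Y)$ such that $X_\xi$ is a smooth divisor.

For a Chow motive $M$ over $P^\vee$ and a smooth projective variety $T$, let $\overline M(T)$ be the total Chow group of $M\otimes\foh(T)_{P^\vee}$ modulo the image of $\eta$. For example,
$$\overline Y(T)=\CH(Y\times T)/\eta\CH(Y\times T).$$
Restriction to the fiber over $\xi$ gives a natural map $\overline M(T)\to\CH(M_\xi\otimes\foh(T))$. It is an isomorphism when $M$ is constant. As $Y_\xi$ is empty, we obtain:
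\begin{equation}\label{eqn:zero}
\text{every correspondence from $Y$ to $X\times P^\vee$ induces zero on $\overline Y(T)$.}
\end{equation}
The variety $\shH$ is the bundle of lines in $\Omega_P(1)|_X$. Modulo $\eta$, its projective bundle relation is $\zeta^{N-1}=0$, which already holds on $X$. Hence $\overline\shH(T)=\CH(X\times T)$, and restriction to the fiber over $\xi$ is $i^*$.

(1) Apply the restriction map to both sides of \eqref{eqn:main}. On the left it is surjective, with kernel $\overline Y(T)$. Consequently $i^*\colon\CH(X\times T)\to\CH(X_\xi\times T)$ is surjective, and $\Gamma$ induces an isomorphism
\begin{equation}\label{eqn:J}
\overline Y(T)\xrightarrow{\sim}\ker\big(i^*\colon\CH(X\times T)\to\CH(X_\xi\times T)\big).
\end{equation}
Taking $T=X_\xi$ and lifting the diagonal gives a section of $i^*\colon\foh(X)\to\foh(X_\xi)$. By duality, $i_*$ is split injective with cokernel $R=J^\vee(n)$.

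(2) Let $u\in\CH^t(X)$ be the image of $1\in\overline Y({\rm pt})$ under \eqref{eqn:J}. It is nonzero, so $t\ge0$. We claim that the kernel in \eqref{eqn:J} is $u\cdot\CH(X\times T)$.

Let $b\in\CH(Y\times T)$, and let $\mu_b\in\Corr(Y,Y\times T)$ be multiplication by $b$. Proposition \ref{prop:square}(3) gives
$$(\Gamma\times1_T)\circ\mu_b\circ\Gamma'=\mu_c+\theta,$$
where $c\in\CH(\shH\times T)$ and $\theta$ factors through $X\times P^\vee$. Evaluate both sides on $u=\Gamma(1)$, modulo $\eta$. Since $\Gamma'\Gamma-1$ is ambient, \eqref{eqn:zero} gives $\Gamma'(u)=1$. It also gives $\theta(u)=0$. Therefore $(\Gamma\times1_T)(b)=\bar c\cdot u$, where $\bar c\in\CH(X\times T)$ is the reduction of $c$. Together with \eqref{eqn:J}, this proves the claim.

By the claim and Yoneda's lemma, $\mu_u\colon\foh(X)(t)\to\foh(X)$ is a split surjection onto $J$. It kills the image of $i_*$, since $u\cdot i_*x=i_*(i^*u\cdot x)=0$. So it induces a split surjection $\varphi\colon R(t)\to J$. The correspondence $\mu_u$ is its own transpose. Under the identification $R=J^\vee(n)$, this says that $\varphi^\vee(n+t)=\varphi$. Thus $\varphi$ is also a split injection, and hence an isomorphism.

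(3) By (1) and (2),
$$[X]=[R]+\LL[X_\xi]=\LL^t[R]+[X_\xi].$$
This gives $[X_\xi]=[R]p_t$ and $[X]=[R]p_{t+1}$ in $K$. Corollary \ref{cor:basechange} with $Z=\{\xi\}$ gives $[A]-[B]=[X_\xi]$. With $Z=P^\vee$ it gives
$$\LL^t[Y]=[X]p_{N-1}-[X_\xi]p_N=[R](p_{t+1}p_{N-1}-p_tp_N)=\LL^t[R]p_{N-t-1}.$$
\end{proof}

\subsection{First examples}

\subsubsection{Projective bundles}
Let $S$ be smooth, connected and projective, and let $E\subset V\otimes\sO_S$ be a subbundle of rank $e$ with $0<e<N$. The bundles of lines in $E$ and in $E^\perp$ are HP dual \cite[\S8]{KuzHPD}, with $t=e-1$. When Theorem \ref{thm:base} applies, $[R]=[S]$ in $K$. This is the sense in which $R$ plays the role of a common base.

\subsubsection{Self-dual varieties}
The Grassmannian ${\rm Gr}(2,5)\subset\PP^9$ and the spinor variety ${\rm OG}_+(5,10)\subset\PP^{15}$ are HP dual to their classical duals \cite{KuzHyp}. Here $t=4$ and $R=\one\oplus\LL^2$, respectively $t=7$ and $R=\one\oplus\LL^3$. So $R$ need not be the motive of a variety.

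\begin{remark}\label{rmk:sharp}
Let $F$ and $F'$ be derived equivalent smooth projective varieties, and let $V_1\subsetneq V$ have dimension $e\ge1$. By the first example, $F'\times\PP(V_1^\perp)$ is dual to $F\times\PP(V_1)$ over $P^\vee$, with $t=e-1$. Suppose that an isomorphism \eqref{eqn:main} exists for this pair. Comparing its fibers at a point of $\PP(V_1^\perp)$ and at a point outside $\PP(V_1^\perp)$ gives $[F]=[F']$ in the Grothendieck ring of Chow motives. In particular, $F$ and $F'$ have the same Hodge numbers.
\end{remark}

\section{Applications}
Throughout this section, dual pairs satisfy (A) or (B), and we are in the even case of Theorem \ref{thm:main}. Recall that if $X$ has a full exceptional collection, then $\foh(X)$ is a sum of powers of $\LL$ \cite{MT}. The same is then true for every object of $\shM(X)$.

\subsection{Linear sections}\label{sec:linear}
Let $L\subset V^\vee$ have dimension $r\ge1$, with $\PP(L)\subset U$. Put $X_L=f^{-1}\PP(L^\perp)$ and $Y_L=g^{-1}\PP(L)$. Their expected dimensions differ by $2(t-r+1)$.

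\begin{corollary}\label{cor:linear}
Without any transversality assumption, there is an isomorphism
$$\foh(X_L)(r-1)\oplus(\foh(X)\otimes p_{r-1})\o
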